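\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Op}{{\rm Op}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\sR}{{\sf R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{On the damping of Rayleigh waves by the boundary:\\
resonance band, Weyl law and local energy decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the elasticity system outside a non-trapping body in $\R^3$ with the boundary
condition $Bu=iAu$, where $B$ is the traction and $A$ is of order zero. We show that the
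cutoff resolvent is $O(|\lambda|^{-1})$ on a horizontal line if and only if this line lies
outside a band determined by the averages of the damping along the geodesics of the boundary.
The resonances near the band obey a Weyl law with remainder $O(r)$. For strictly convex
bodies this gives a strip free of resonances and proves a conjecture of Khenissi and Vodev.
For the condition $Bu=A\partial_tu$ we prove exponential decay of the local energy, outside an
arbitrary body, under a geometric control condition.
\end{abstract}

\section{Introduction and statement of results}

Let ${\cal O}\subset\R^3$ be a non-empty compact set with smooth boundary $\Gamma$ and connected
complement $\Omega$. We write $\nu$ for the unit normal pointing into $\Omega$, and
$\Omega_L=\Omega\cap\{|x|\le L\}$. The elasticity operator and the traction are
$$\Delta_eu={\rm div}\,\sigma(u),\qquad Bu=\sigma(u)\nu|_\Gamma,\qquad
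\sigma(u)=\lambda_0({\rm div}\,u)I+\mu_0(\nabla u+{}^t\nabla u).$$
Throughout the paper the Lam\'e constants satisfy
$$\mu_0>0,\qquad 3\lambda_0+2\mu_0>0.\eqno{(1.1)}$$
The speeds of the body waves are $c_s=\mu_0^{1/2}$ and $c_p=(\lambda_0+2\mu_0)^{1/2}>c_s$.
Given a classical $3\times3$ pseudo-differential operator $A$ of order zero on $\Gamma$, with
principal symbol $\sigma_A$, we first consider the problem
$$\left\{\begin{array}{l}
(\partial_t^2-\Delta_e)u=0\quad\mbox{in}\quad(0,+\infty)\times\Omega,\\
Bu-iAu=0\quad\mbox{on}\quad(0,+\infty)\times\Gamma,\\
u(0)=f_1,\ \partial_tu(0)=f_2.
\end{array}\right.\eqno{(1.2)}$$
Let $R_0(\lambda)$ be the continuation of $(\Delta_e+\lambda^2)^{-1}$ on $\R^3$ from
$\im\lambda<0$. A function is $\lambda$-outgoing if for large $|x|$ it has the form
$R_0(\lambda)g$ with $g$ compactly supported. The resolvent $R(\lambda)v=u$ is defined by
$$(\Delta_e+\lambda^2)u=v\ \ \mbox{in}\ \Omega,\qquad (B-iA)u=0\ \ \mbox{on}\ \Gamma,\qquad
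u\ \ \lambda\mbox{-outgoing}.\eqno{(1.3)}$$
As usual, $R(\lambda):L^2_{comp}\to H^1_{loc}$ is meromorphic in ${\bf C}$, with polar parts of
finite rank. We call all its poles resonances. The multiplicity of a non-zero resonance is the
rank of $\oint R(\lambda)\lambda\,d\lambda$ over a small circle around it. We put
$R_\chi=\chi R\chi$, where $\chi\in C_0^\infty(\R^3)$ equals $1$ near ${\cal O}$.

When $A=0$, Rayleigh waves travel along the geodesics of $\Gamma$ with a speed $c_R<c_s$
\cite{T}. They prevent uniform decay of the local energy \cite{Ka} and produce resonances
converging rapidly to the real axis \cite{SV1}, \cite{SV2}. Sj\"ostrand and Vodev \cite{SjV}
obtained a Weyl law for these resonances for a class of obstacles including the strictly convex
ones; see also \cite{St}, \cite{Ha}. Khenissi and Vodev \cite{KV} studied non-trivial $A$ for a
strictly convex obstacle. They assumed that, for some open $\Gamma_0\subset\Gamma$ and $C>0$,
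$$A=A^*,\qquad\langle Af,f\rangle_{L^2(\Gamma)}\ge C\|f\|^2_{L^2(\Gamma_0)},\eqno{(1.4)}$$
and that every geodesic meets $\Gamma_0$ within a fixed time. Their Theorem 1.1 states that
$R_\chi(\lambda)=O(1)$ for $|\im\lambda|\le C_1|\lambda|^{-1}$, $|\re\lambda|\gg1$. It also
gives a resonance free region $C\le\im\lambda\le M\log|\lambda|$, $|\re\lambda|\gg1$, and
infinitely many resonances below it. They conjectured that these obey the same Weyl law as for
$A=0$, possibly with a worse remainder. We know of no later improvement of these results.

To state ours we need two definitions. A {\it ray} is a curve $(x(t),\xi(t))$, $0<t<T$, with $x$
Lipschitz in $\overline\Omega$ and $\xi$ locally of bounded variation, such that
$$|\xi|\in\{c_p^{-1},c_s^{-1}\}\ \ \mbox{and}\ \ \dot x=\xi/|\xi|^2\ \ \mbox{a.e.},\qquad
d\xi=\nu(x(t))\,d\beta,\eqno{(1.5)}$$
where $\beta\ge0$ is a measure carried by $\{t:x(t)\in\Gamma\}$. This allows reflection,
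conversion between the two speeds, and gliding along concave parts of $\Gamma$. The obstacle is
{\it non-trapping} if for every $L$ there is $T$ such that no ray of duration $T$ stays in
$\overline\Omega_L$. Star-shaped obstacles, and in particular convex ones, are non-trapping:
if $x\cdot\nu\ge0$ on $\Gamma$, then $d(x\cdot\xi)\ge dt$ along every ray.

Next, put $k=c_R^{-1}$ and $\alpha_j=(k^2-c_j^{-2})^{1/2}$, $j=p,s$. Recall that $c_R$ is the
only root in $(0,c_s)$ of $(k^2+\alpha_s^2)^2=4k^2\alpha_p\alpha_s$. For $\rho=(x',\xi')$ in
$\Sigma=\{|\xi'|=k\}\subset T^*\Gamma$, let $U(\rho;s)$ be the Rayleigh profile
$$(k^2+\alpha_s^2)(i\xi'-\alpha_p\nu)e^{-\alpha_ps}
-2\alpha_p(i\alpha_s\xi'-k^2\nu)e^{-\alpha_ss},\eqno{(1.6)}$$
divided by its norm in $L^2(\R_+,ds)$. Note that $U(\rho;0)\ne0$. Let $\Phi(t)$ be the geodesic
flow on $\Sigma$ with speed $c_R$, and set
$$a(\rho)=\frac12\re\big(\sigma_A(\rho)U(\rho;0)\cdot\overline{U(\rho;0)}\big),\qquad
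a_T=\frac1T\int_0^Ta\circ\Phi(t)\,dt,$$
$$a_-=\lim_{T\to\infty}\min_\Sigma a_T,\qquad a_+=\lim_{T\to\infty}\max_\Sigma a_T.\eqno{(1.7)}$$
The limits exist by subadditivity. Our main result is the following.

\begin{Theorem}
Let ${\cal O}$ be non-trapping and let $A$ be any classical operator of order zero.

(i) For every compact $K\subset\R\setminus[a_-,a_+]$ there is $C>0$ such that $R_\chi(\lambda)$
is analytic in $\{\im\lambda\in K,\ \re\lambda\ge C\}$, where
$$\|R_\chi(\lambda)\|_{{\cal L}(L^2)}\le C|\lambda|^{-1}.\eqno{(1.8)}$$

(ii) For every $\gamma\in[a_-,a_+]$, the norm being infinite at a pole,
$$\limsup_{\tau\to+\infty}\tau\|R_\chi(\tau+i\gamma)\|_{{\cal L}(L^2)}=+\infty.\eqno{(1.9)}$$

(iii) If $M>\max|a_\pm|$, the number of resonances in $\{0<\re\lambda\le r,\ |\im\lambda|\le M\}$,
counted with multiplicity, is
$$\frac{{\rm Vol}(\Gamma)}{4\pi c_R^2}\,r^2+O(r),\qquad r\to\infty.\eqno{(1.10)}$$

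The same holds for $\re\lambda\to-\infty$ with $[a_-,a_+]$ replaced by $[-a_+,-a_-]$.
\end{Theorem}

If $a\ge0$, then by compactness $a_->0$ exactly when every orbit of $\Phi$ meets $\{a>0\}$.
This is the case under the hypotheses of \cite{KV}. Thus their region of width $|\lambda|^{-1}$
is replaced by a strip, and their bound $O(1)$ by the bound satisfied by the free resolvent.
By (ii), the range of validity of (1.8) cannot be enlarged. Part (iii) proves their conjecture,
with no loss in the remainder. (The volume defining $\tau_2$ in \cite[(1.9)]{KV} has to be read
as the area of the unit disc.) Part (ii) concerns the resolvent: we do not claim that resonances
approach every line of the band. Nor do we extend the logarithmic region of \cite{KV} beyond
strictly convex obstacles.

For $a_->0$ the band lies {\it below} the real axis when $\re\lambda<0$. This reflects the
invariance of (1.2) under $t\mapsto-t$, and it has the following consequence.

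\begin{corol}
Let ${\cal O}$ be non-trapping and $0<\gamma<a_-$. Then (1.8) holds for $|\im\lambda|\le\gamma$,
$|\re\lambda|\gg1$. Nevertheless, there is $f_2\in C_0^\infty(\Omega)$ such that no solution of
(1.2) with data $(0,f_2)$ satisfies $\|u(t)\|_{H^1(\Omega_L)}=O(e^{\gamma t})$ for all $L$.
\end{corol}

In particular, the decay estimate for (1.2) stated in \cite[Corollary 1.2]{KV} cannot hold.
To stabilize the system one has to use a velocity feedback:
$$\left\{\begin{array}{l}
(\partial_t^2-\Delta_e)u=0\quad\mbox{in}\quad(0,+\infty)\times\Omega,\\
Bu-A\partial_tu=0\quad\mbox{on}\quad(0,+\infty)\times\Gamma,\\
u(0)=f_1,\ \partial_tu(0)=f_2.
\end{array}\right.\eqno{(1.11)}$$
With our orientation of $\nu$, the energy is non-increasing when $A\ge0$. The corresponding
resolvent $\widetilde R(\lambda)$ is defined by (1.3) with $B-i\lambda A$ in place of $B-iA$.
Here we allow trapping, provided the trapped rays are deflected in $\Gamma_0$:
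$$\begin{array}{c}\mbox{for every $L$ there is $T$ such that every ray of duration $T$}\\
\mbox{staying in $\overline\Omega_L$ satisfies }\beta(\{t:x(t)\in\Gamma_0\})>0.\end{array}
\eqno{(1.12)}$$

\begin{Theorem}
Assume (1.4) and (1.12) for some open, possibly empty, $\Gamma_0\subset\Gamma$, and assume that
$a_->0$. Then there is $C_1>0$ such that $\widetilde R_\chi(\lambda)$ is analytic in
$\{|\im\lambda|\le C_1\}$, where
$$\|\widetilde R_\chi(\lambda)\|_{{\cal L}(L^2)}\le C(1+|\lambda|)^{-1}.\eqno{(1.13)}$$
\end{Theorem}

\begin{corol}
Under the assumptions of Theorem 1.3 there is $\alpha>0$ such that, for every $L$ and all data
supported in $\overline\Omega_L$, the solution of (1.11) satisfies
$$\|u(t)\|_{H^1(\Omega_L)}+\|\partial_tu(t)\|_{L^2(\Omega_L)}\le
C_Le^{-\alpha t}\big(\|f_1\|_{H^1}+\|f_2\|_{L^2}\big).\eqno{(1.14)}$$
\end{corol}

The corresponding Theorem 1.3 of \cite{KV} requires both strict convexity and $\Gamma_0=\Gamma$.
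Here, if $\Gamma_0=\Gamma$, then (1.12) and $a_->0$ hold for {\it every} obstacle. If ${\cal O}$
is non-trapping, it suffices that $A\ge0$ and that every orbit of $\Phi$ meets $\{a>0\}$.
We do not claim that the hypotheses of Theorem 1.3 are necessary.

Theorem 1.1 is modelled on the results of Lebeau \cite{L} and Sj\"ostrand \cite{Sj} for the
damped wave equation on a closed manifold. The counting argument is that of Markus and Matsaev
\cite{MM}, as used in \cite{Sj}. Condition (1.12) is of the type introduced in \cite{BLR}; for
control of elastic waves in bounded domains see \cite{BMT}. We do not use the parametrix of
\cite{SV1}. Instead we argue by contradiction with semi-classical measures, as in \cite{L},
\cite{Bu}. Propagation of singularities for elastic boundary problems was studied in \cite{Y},
and propagation of measures in \cite{BL} (Lam\'e system, Dirichlet condition) and \cite{CR}
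(scalar mixed conditions). We prove the statement needed for the traction condition in
Section 4. The multiplier used there at the scale $h^{2/3}$ is in the spirit of \cite{Ta}, and
for the passage from measures to curves of a non-smooth field compare \cite{BDL}.

\section{Proof of Theorem 1.1}

Let $y={\rm dist}(x,\Gamma)$. In a thin collar of $\Gamma$, contained in $\{\chi=1\}$, we use
normal coordinates $(y,x')$ with dual variables $(\eta,\xi')$; thus $\nu=\nabla y$ and
$\eta=\xi\cdot\nu$. All radii $L$ are so large that $\Omega_L$ contains the collar. We write
$(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the scalar products of $L^2(\Omega)$ and
$L^2(\Gamma)$. The semi-classical quantization on $\Gamma$ is denoted by $\Op$. It acts on
Cartesian components, with $y$ as a parameter, and we call such operators tangential. We use the
standard calculus and the standard properties of semi-classical measures \cite{Z}, passing to
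subsequences without mention.

Let $\|\cdot\|_1$ and $\|\cdot\|_{1,L}$ be the semi-classical $H^1$ norms on $\Omega$ and
$\Omega_L$, and let $\|\cdot\|_{-1}$ be the norm dual to $\|\cdot\|_1$. Put
$$\cE(u,w)=\int_\Omega\sigma(u):\nabla\overline w=\sum c_{ijkl}(\partial_ju_i,\partial_lw_k).$$
The Korn and trace inequalities give
$$\|u\|_1^2\le C\big(h^2\cE(u,u)+\|u\|^2\big),\qquad\|u\|_\Gamma\le Ch^{-1/2}\|u\|_{1,L},
\eqno{(2.1)}$$
where $\|\cdot\|_\Gamma$ is the norm of $L^2(\Gamma)$. Set $\zeta=h^2\lambda^2$, with
$\re\lambda>0$, and $P=-h^2\Delta_e$. The symbol of $P$ is
$P(\xi)=c_s^2|\xi|^2I+(c_p^2-c_s^2)\xi\otimes\xi$. Define the functionals
$$\cP_0u:w\mapsto h^2\cE(u,w)=(Pu,w)-h^2\langle Bu,w\rangle,\qquad
\cP u:w\mapsto h^2\cE(u,w)+ih^2\langle Au,w\rangle.$$
The outgoing inverse of $\cP-\zeta$ is $\cR(\zeta)=-h^{-2}R(\lambda)$.

We call a sequence $u=u_h$, $h\to0$, {\it admissible} if $u$ is $\lambda$-outgoing with
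$\zeta=1+2ih\gamma+o(h)$ for some real $\gamma$, if $(P-\zeta)u$ is supported in a fixed
$\overline\Omega_L$, and if
$$\|(P-\zeta)u\|=o(h),\qquad\|u\|_{1,L+1}=O(1),\qquad
\|Bu\|_{H^{1/2}(\Gamma)}\le Ch^{-1}\|u\|_{H^{1/2}(\Gamma)}.$$
We then put $g=hBu$. If $\chi_1=1$ for $|x|\le L$ and $\chi_1=0$ for $|x|\ge L+1$, we have
$$(1-\chi_1)u=R_0(\lambda)[\chi_1,\Delta_e]u.\eqno{(2.2)}$$
The cutoff free resolvent is $O(h):L^2\to H^2_h$. Together with elliptic regularity for the
traction problem, this shows that $u$ is bounded in $H^2_h(\Omega_{L'})$ for every $L'$. Let
$\boldsymbol\mu$ be the matrix-valued measure of the extension of $u$ by zero, and let $\mu$ be
its trace. Over $\Omega$ we have $(P(\xi)-1)\boldsymbol\mu=0$. Away from the diagonal, the kernel
of $R_0(\lambda)$ is a sum of two terms with phases $e^{-i\lambda|x-\tilde x|/c_j}$. Hence (2.2)
gives
$$x\cdot\xi\le-\tfrac12|x||\xi|\quad\mbox{on}\quad\supp\mu\cap\{|x|\ge L_1\},\qquad L_1=2L+2.
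\eqno{(2.3)}$$

Let $Q$ be self-adjoint on $L^2(\Omega)$ with real scalar principal symbol $q$. We allow
tangential operators supported in the collar, functions in $C_0^\infty(\R^3)$, and symbols in
$C_0^\infty(T^*\Omega)$. Commuting $Q$ with $hD_l$, we get
$$I_Q(u):=h\,\im\cE(u,Qu)=\re\sum c_{ijkl}(hD_ju_i,Q_lu_k)+O(h)\|u\|_{1,L'}^2,\eqno{(2.4)}$$
where $Q_l$ has symbol $\partial_{x_l}q$, the derivative being taken in Cartesian coordinates.
In the tangential case this symbol is affine in $\eta$, so $I_Q$ is a bounded quadratic form on
$H^1_h$ in all cases. If $P(\xi)e=e$, then
$\re\sum_{i,j,k}c_{ijkl}\xi_je_i\overline e_k=|\xi|^{-2}\xi_l|e|^2$. So if $dq$ is supported over
$\Omega$,
$$I_Q(u)\to\int Hq\,d\mu,\qquad H=|\xi|^{-2}\xi\cdot\partial_x.\eqno{(2.5)}$$
On the other hand, Green's formula gives, for admissible sequences,
$$I_Q(u)=2\gamma(u,Qu)-\im\langle g,Qu\rangle+o(1).\eqno{(2.6)}$$
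The body waves are controlled by the following result, proved in Section 4.

\begin{prop}
Let $u$ be admissible, and assume the following.

(a) For every $q\in C_0^\infty(\{|\xi'|>c_s^{-1}\})$, $\Op(q)u\to0$ in $H^1_h$ of some collar.

(b) $\|g\|_\Gamma\to0$, and $|\langle g,\Op(q)u\rangle|\le C_qh^{1/2}\|u\|_\Gamma+o(1)$ for every
$q\in C_0^\infty(T^*\Gamma\setminus0)$.

(c) Either ${\cal O}$ is non-trapping, or else $\gamma=0$, (1.12) holds and
$\|u\|_{L^2(\Gamma_0)}\to0$.

\noindent Then $\|u\|_{1,L+1}\to0$.
\end{prop}

We turn to the Rayleigh waves. Put $\Lambda=-c_R^2h^2\Delta_\Gamma$, $p=c_R^2|\xi'|^2$ and
$p_*=c_R^2/c_s^2<1$. Then $\Sigma=\{p=1\}$ and $\Phi(t)=\exp(tH_p/2)$. Extend $U$ to $\xi'\ne0$
by $U(x',t\xi';s)=t^{1/2}U(x',\xi';ts)$. Let $e_\rho$ be the quadratic form of
$P(\xi'+\nu D_s)$ on $L^2(\R_+;{\bf C}^3)$ with zero traction at $s=0$. By Rayleigh's classical
computation, this operator has essential spectrum $[p/p_*,\infty)$. Below it there is only the
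simple eigenvalue $p$, with normalized eigenfunction $U(\rho;\cdot)$. Fix a real
$\psi_0\in C_0^\infty(0,\infty)$ equal to $1$ on $[p_*/2,2]$. Then
$$e_\rho(V,V)+2\psi_0(p)^2|(V,U)|^2\ge\min(p/p_*,2)\|V\|^2,\qquad p\ge p_*/2.\eqno{(2.7)}$$

By a layer operator we mean, modulo $O(h^\infty)$, an operator
$f\mapsto h^{-1/2}\chi_0(y)\Op(v(\cdot;y/h))f$. Here $\chi_0$ is supported in the collar and equals
$1$ near $0$. The symbol $v(\rho;s)$ has an expansion in powers of $h$, is compactly supported in
$T^*\Gamma\setminus0$, and decreases rapidly in $s$ with all its derivatives. Layer operators are
$O(1):L^2(\Gamma)\to H^1_h$, and multiplication by $y$ gains a factor $h$. If $J_1,J_2$ are layer
operators, then $J_2^*J_1$ is pseudo-differential with principal symbol
$\int_0^\infty v_1\cdot\overline v_2\,ds$.

Let $J_0$ be the layer operator with $v=\psi_0(p)U$. By the equation for $U$,
$h^{-1}(PJ_0-J_0\Lambda)$ is a layer operator and $h^{1/2}BJ_0$ is a bounded pseudo-differential
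operator. Hence
$$\cP_0J_0=J_0\Lambda+hS_0,\eqno{(2.8)}$$
where $S_0f$ is a functional $w\mapsto(S_1f,w)+h^{1/2}\langle S_2f,w\rangle$, with $S_1$ a layer
operator and $S_2$ pseudo-differential of order zero. In particular $\|S_0f\|_{-1}\le C\|f\|$.

Fix $0<\delta<1/10$ with $p_*(1+2\delta)<1-5\delta$. Take
$\psi\in C_0^\infty((1-4\delta,1+4\delta))$ with $0\le\psi\le1$ and $\psi=1$ on
$[1-3\delta,1+3\delta]$, and put
$$J=J_0\psi(\Lambda),\qquad{\cal D}_M=\{|\re\zeta-1|\le2\delta,\ |\im\zeta|\le Mh\}.$$
Then $J^*J=\psi(\Lambda)^2+O(h)$, and
$$\cP J=J\Lambda+hS,\qquad J^*\cP=\Lambda J^*+hS',\eqno{(2.9)}$$
where $S$ and $S'^*$ have the same form as $S_0$ and contain $\psi(\Lambda)$ as a right factor.
The operator $W=J^*S$ is pseudo-differential; let $b$ be its principal symbol. We have
$hW=J^*\cP J-J^*J\Lambda$. The operator $J^*\cP_0J$ is self-adjoint and $[J^*J,\Lambda]=O(h^2)$.
Moreover $h^{1/2}Jf|_\Gamma=\Op(\psi(p)U(\cdot;0))f+O(h)\|f\|$. Therefore
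$$\im b=2a\quad\mbox{on}\quad\Sigma.\eqno{(2.10)}$$

\begin{lemma}
Let $\zeta_1\ge1/2$ and let $\phi\in C_0^\infty((p_*\zeta_1,\infty))$ be real. Put
$X=\chi_2(y)\phi(\Lambda)$, where the cutoff $\chi_2$ equals $1$ near $0$ and has sufficiently small
support. Then, for $\zeta\in{\cal D}_M$ with $\re\zeta\le\zeta_1$ and small $h$,
$$\|Xu\|_1\le C\big(\|(\cP_0-\zeta)u\|_{-1}+\|J^*u\|+h\|u\|_{1,L}\big).\eqno{(2.11)}$$
The same holds with $\cP$ in place of $\cP_0$.
\end{lemma}

{\it Proof.} Let $w=Xu$ and suppose that $\supp\chi_2\subset[0,\epsilon]$. Take a partition
$\sum q_n^2=1$ near $\{p\in\supp\phi\}$, with $q_n$ supported within distance $\epsilon$ of a point
$\rho_n$ of this set. Put $w_n=\Op(q_n)w$. Each of the forms $h^2\cE$, $\|\cdot\|^2$,
$\|\cdot\|_1^2$, $\|J_0^*\cdot\|^2$, evaluated at $w$, equals the sum of its values at the $w_n$ up
to $O_\epsilon(h)\|w\|_1^2$. In the $n$-th term, freeze the symbols at $y=0$, $\rho=\rho_n$. The
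error is at most $C\epsilon\|w_n\|_1^2+o(1)\|w\|_1^2$. The frozen forms are integrals over
$x'\in\Gamma$ of the corresponding forms on $\R_+$, applied to $V(s)=h^{1/2}w_n(hs,x')$. Thus (2.7)
gives, with $c>0$ independent of $\epsilon$,
$${\cal Q}(w):=h^2\cE(w,w)-\re\zeta\,\|w\|^2+2\|J_0^*w\|^2\ge c\|w\|^2-(C\epsilon+o(1))\|w\|_1^2.$$
By (2.1), $\|w\|_1^2\le C{\cal Q}(w)$ if $\epsilon$ is small. Now
$h^2\cE(Xu,w)=h^2\cE(u,X^*w)+O(h)\|u\|_{1,L}\|w\|_1$ and $J_0^*X=\phi(\Lambda)J_0^*+O(h)$.
This proves (2.11) with $J_0^*$ in place of $J^*$. By the adjoint of (2.8),
$$(\Lambda-\zeta)J_0^*u=J_0^*(\cP_0-\zeta)u+O(h)\|u\|_{1,L}.$$
Since $|p-\zeta|\ge\delta$ on $\supp(1-\psi)$, the norm of $J_0^*u$ is bounded by the right-hand side
of (2.11). Finally, $\|(\cP-\cP_0)u\|_{-1}\le Ch\|u\|_{1,L}$ by (2.1).
\eproof

For the rest of this section ${\cal O}$ is non-trapping.

\begin{prop}
For $\zeta\in{\cal D}_M$ and small $h$, every outgoing $u$ such that $F=(\cP-\zeta)u$ is supported
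in $\overline\Omega_L$ satisfies
$$\|u\|_{1,L+1}\le C\big(h^{-1}\|F\|_{-1}+\|J^*u\|\big).\eqno{(2.12)}$$
\end{prop}

{\it Proof.} The form of $\cP+1$ is coercive, so $u_0=(\cP+1)^{-1}F$ satisfies
$\|u_0\|_1\le C\|F\|_{-1}$. If $\chi_1$ is a cutoff equal to $1$ near $\overline\Omega_L$, then
$(\cP-\zeta)(u-\chi_1u_0)$ is compactly supported and is $O(\|F\|_{-1})$ in $L^2$. It therefore
suffices to prove (2.12), for every $L$, with the $L^2$ norm of $F$.

If this fails, there is a sequence with $\|u\|_{1,L+1}=1$, $\|F\|=o(h)$ and $J^*u\to0$, along which
$\re\zeta$ and $h^{-1}\im\zeta$ converge. After replacing $h$ by $h(\re\zeta)^{-1/2}$, it is
admissible. Lemma 2.2, with $\zeta_1$ slightly larger than $\lim\re\zeta$, gives condition (a) of
Proposition 2.1. Condition (b) follows from $g=ihAu$ and (2.1). Hence $\|u\|_{1,L+1}\to0$, a
contradiction.
\eproof

We now reduce the problem to the finite-dimensional space $E_h={\rm Ran}\,1_{[0,2]}(\Lambda)$.

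\begin{prop}
For every $M$ and small $h$ there is a holomorphic family $\cH(\zeta)$, $\zeta\in{\cal D}_M$, of
operators on $E_h$ such that $\|\cH(\zeta)-(\Lambda-\zeta)\|\le C_0h$, with $C_0$ independent of $M$,
and
$$\cH(\zeta)=(I+O(h))(\Lambda+hW-\zeta)+O(h^2).\eqno{(2.13)}$$
The poles of $\cR$ coincide, with multiplicities, with the zeros of $\det\cH$, and
$$\|\chi\cR\chi\|\le C\big(h^{-1}+\|\cH^{-1}\|\big),\qquad
\|\cH^{-1}\|\le C\big(1+\|\chi\cR\chi\|\big).\eqno{(2.14)}$$
\end{prop}

{\it Proof.} Let $\cR_1(\zeta)$ be the outgoing inverse of $\cP_1-\zeta$, where $\cP_1=\cP+iJJ^*$.
It is meromorphic, since $JJ^*$ has finite rank. The operator
$$G=\Lambda+iJ^*J-\zeta=\Lambda+i\psi(\Lambda)^2-\zeta+O(h)$$
has a uniformly bounded inverse on $E_h$. By (2.9),
$$(\cP_1-\zeta)J=JG+hS,\qquad J^*(\cP_1-\zeta)=GJ^*+hS'.\eqno{(2.15)}$$
Take $X$ as in Lemma 2.2, with $\zeta_1=1+2\delta$ and $\phi=1$ near $\supp\psi$. Then
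$S'=S'X+O(h^\infty)$. Let $u$ be outgoing, with $F=(\cP_1-\zeta)u$ supported in
$\overline\Omega_L$. By (2.15) and (2.11),
$$\|J^*u\|\le C\big(\|F\|_{-1}+h\|Xu\|_1+h^2\|u\|_{1,L}\big),$$
$$\|Xu\|_1\le C\big(\|F\|_{-1}+\|J^*u\|+h\|u\|_{1,L}\big).$$
Hence $\|J^*u\|\le C(\|F\|_{-1}+h^2\|u\|_{1,L})$. Inserting this in (2.12), applied with right-hand
side $F-iJJ^*u$, we obtain
$$h\|u\|_{1,L+1}+\|J^*u\|+\|S'u\|\le C\|F\|_{-1}.\eqno{(2.16)}$$
A pole of $\cR_1$ would give a non-zero outgoing solution with $F=0$. So $\cR_1$ is holomorphic in
${\cal D}_M$. Between compactly supported data and local norms, $\cR_1=O(h^{-1})$, while
$J^*\cR_1$, $S'\cR_1$ and $\cR_1J=(J-h\cR_1S)G^{-1}$ are $O(1)$.

Put $D=I-iJ^*\cR_1J$ on $E_h$. From $\cR=\cR_1+i\cR_1JJ^*\cR$ we get
$$J^*\cR=D^{-1}J^*\cR_1,\qquad\cR=\cR_1+i\cR_1JD^{-1}J^*\cR_1,\qquad D^{-1}=I+iJ^*\cR J.
\eqno{(2.17)}$$
Define $\cH=DG$. Then (2.14) follows from (2.17). By (2.15),
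$$\cH=\Lambda-\zeta+ihJ^*\cR_1S=\Lambda-\zeta+ihG^{-1}W-ih^2G^{-1}S'\cR_1S.$$
The last term is $O(h^2)$, and the bound on $G^{-1}W$ does not depend on $M$ for small $h$.
Furthermore
$$iG^{-1}-I=G^{-1}\big(\zeta-\Lambda+i(1-\psi(\Lambda)^2)\big)+O(h)=O(1)(\Lambda-\zeta)+O(h),$$
and $[\Lambda,W]=O(h)$. This gives (2.13).

It remains to compare the multiplicities at a point $\zeta_0$. Let ${\cal M}$ be the space of polar
parts at $\zeta_0$ of the functions $\cR(\zeta)F(\zeta)$, with $F$ holomorphic and valued in
$L^2_{comp}$. An element $\sum u_k(\zeta-\zeta_0)^{-k}$ of ${\cal M}$ satisfies
$u_{k+1}=(P-\zeta_0)u_k$, so it is determined by its residue. The Laurent coefficients of $\cR$
satisfy $\cR_{(-k-1)}=\cR_{(-k)}(P-\zeta_0)$ on $C_0^\infty(\Omega)$ for $k\ge1$. Since they have
finite rank, these residues form exactly the range of $\cR_{(-1)}$. Thus $\dim{\cal M}$ is the
multiplicity of the pole. By the first identity in (2.17), $J^*$ maps ${\cal M}$ into the space of
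polar parts of $D^{-1}f$, with $f$ holomorphic. It is injective by the second identity and
surjective by the third. By the Smith normal form, the dimension of the latter space is the order
of vanishing of $\det D$, which is that of $\det\cH$.
\eproof

{\it Proof of (i).} If (i) fails, Proposition 2.4 with $h=(\re\lambda)^{-1}$ gives $\gamma\in K$ and
unit vectors $f\in E_h$ such that $(\Lambda+hW-1-2ih\gamma)f=o(h)$. Their measure $m$ is a
probability measure on $\Sigma$. Pair the equation with $Qf$, where $Q$ is self-adjoint with symbol
$q$, and take the imaginary part. By (2.10),
$$\int\big(\tfrac12H_pq+2(a-\gamma)q\big)\,dm=0.$$
Choose $T$ such that $a_T-\gamma$ has a strict constant sign on $\Sigma$. The function
$\theta=T^{-1}\int_0^T(T-t)\,a\circ\Phi(t)\,dt$ satisfies $\frac12H_p\theta=a_T-a$. Taking
$q=e^{2\theta}$ on $\Sigma$ we get $\int(a_T-\gamma)e^{2\theta}dm=0$, which is impossible.
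\eproof

{\it Proof of (ii).} Suppose that the upper limit in (1.9) is finite. We show that
$\gamma\notin[a_-,a_+]$. By Proposition 2.4, $(\Lambda+hW-\zeta)^{-1}=O(h^{-1})$ for
$\zeta=(z+ih\gamma)^2$, uniformly for real $z$ near $1$. Put
${\cal L}=(2h)^{-1}(\Lambda+hW-1)-i\gamma$. Since $\zeta=z^2+2ih\gamma+O(h|z-1|+h^2)$, a Neumann
series gives $\epsilon>0$ such that $({\cal L}-\tau)^{-1}=O(1)$ for real $|\tau|\le\epsilon/h$.
Therefore, if $f$ is in the range of $1_{[1-\epsilon,1+\epsilon]}(\Lambda)$,
$$\|f\|\le C\|({\cal L}-\tau)f\|,\qquad\|f\|\le C\|({\cal L}^*-\tau)f\|,\qquad\tau\in\R;
\eqno{(2.18)}$$
for $|\tau|\ge\epsilon/h$ this is immediate.

Given $\rho\in\Sigma$, take unit vectors $f_0$ in this range with measure $\delta_\rho$, and put
$f(t)=e^{it(\Lambda-1)/2h}f_0$. By Egorov's theorem, $Wf(t)=b(\Phi(-t)\rho)f(t)+o(1)$ locally
uniformly in $t$, and similarly for $W^*$ with $\overline b$. Apply (2.18) to the Fourier transform
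of $\kappa(t)f(t)$, $\kappa\in C_0^\infty(\R)$, use Plancherel's theorem and let $h\to0$. After
removing $\re b$ by a unimodular factor, we find
$$\|\kappa\|_{L^2(\R)}\le C\|\kappa'\pm\alpha_\rho\kappa\|_{L^2(\R)},\qquad
\alpha_\rho(t)=a(\Phi(-t)\rho)-\gamma,$$
with $C$ independent of $\rho$. So $\partial_t+\alpha_\rho$ is invertible on $L^2(\R)$, uniformly in
$\rho$.

Let $I_\rho(t)=\int_0^t\alpha_\rho$. Then $e^{-I_\rho}\notin L^2(\R)$, since it is annihilated by
$\partial_t+\alpha_\rho$. The $L^2$ solution of $\kappa'+\alpha_\rho\kappa=1_{[0,1]}e^{-I_\rho}$
equals $ce^{-I_\rho}$ for $t<0$ and $(c+1)e^{-I_\rho}$ for $t>1$. Hence $c=0$ or $c=-1$, and exactly
one of
$$\int_0^{\infty}e^{-2I_\rho}dt\le C',\qquad\int_{-\infty}^0e^{-2I_\rho}dt\le C'$$
holds, with $C'$ independent of $\rho$. By Fatou's lemma each condition defines a closed subset of
$\Sigma$. Now $\Gamma$ is connected, since a shortest segment joining two of its components would
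carry a trapped ray. So $\Sigma$ is connected, and one of the two conditions holds for all $\rho$.
In the first case, for each $\rho$ there is $t\in[1,T]$ with $I_\rho(t)\ge1$, where $T=2+e^2C'$.
Iterating along the orbit gives $I_\rho(t)\ge t/T-C''$ for $t>0$, so $a_->\gamma$. In the second
case we get $a_+<\gamma$ in the same way.
\eproof

For (iii) we need the following version of the argument of \cite{MM}.

\begin{lemma}
Let $Z$ be a Hermitian matrix, let $s_2\ge s_1+6$, and let $V(\tau)$ be holomorphic, with
$\|V\|\le1$, near the rectangle $[s_1-3,s_2+3]+i[-8,8]$. Let $n$ be the number of eigenvalues of
$Z$ at distance less than $3$ from $\{s_1,s_2\}$. Then the number of zeros of
$\det(Z-\tau+V(\tau))$ in the rectangle with $s_1<\re\tau\le s_2$ differs from the number of
eigenvalues of $Z$ in $(s_1,s_2]$ by at most $C(n+1)$, where $C$ is an absolute constant.
\end{lemma}

{\it Proof.} Move each of these $n$ eigenvalues to the nearest of the points $s_j\pm3$. This gives
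$Z'$ with $\|Z-Z'\|\le3$ and ${\rm rank}(Z-Z')\le n$. Put $Y=Z-\tau+V$ and $Y'=Z'-\tau+V$. Neither
determinant vanishes for $|\im\tau|>1$. Let ${\cal C}$ be the boundary of $[s_1,s_2]+i[-7,7]$,
shifted slightly to the right so that it avoids the zeros. By the homotopy $tV$, $0\le t\le1$, the
number of zeros of $\det Y'$ inside ${\cal C}$ equals the number of eigenvalues of $Z'$ there. So it
suffices to bound the variation along ${\cal C}$ of the argument of
$$d(\tau)=\det Y/\det Y'=\det\big(I+(Z-Z')Y'^{-1}\big).$$
On the horizontal sides $\|(Z-Z')Y'^{-1}\|\le1/2$. Hence $|d|\ge2^{-n}$ there, and the variation is
$O(n)$. For $|\re\tau-s_j|\le1$ we have $\|Y'^{-1}\|\le1$, so $d$ is holomorphic and $|d|\le4^n$.
Multiply $d$ by a unimodular constant to make it positive at one end of a vertical side, and let
$\tau^*$ be the reflection of $\tau$ in this side. By Jensen's inequality for
$d(\tau)+\overline{d(\tau^*)}$, the function $\re d$ has $O(n+1)$ zeros on that side. So the
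variation along it is $O(n+1)$.
\eproof

{\it Proof of (iii).} The sharp Weyl law \cite{Ho} says that the number of eigenvalues of
$-c_R^2\Delta_\Gamma$ below $r^2$ is given by (1.10). In particular, $\Lambda$ has $O(h^{-1})$
eigenvalues in any subinterval of $[0,2]$ of length $O(h)$. Take $h=1/r$, use Proposition 2.4 with a
sufficiently wide ${\cal D}_M$, and apply Lemma 2.5 to $(C_0h)^{-1}\cH$ with $\tau=\zeta/(C_0h)$.
By (i), the resonances in ${\cal D}_M$ lie in any prescribed neighbourhood of the band when $h$ is
small. So the number of resonances near the band with $r^2<\re(\lambda^2)\le(1+\delta)r^2$ is
$$\frac{{\rm Vol}(\Gamma)}{4\pi c_R^2}\,\delta r^2+O(r).$$
Summing over a geometric sequence of values of $r$, and using $\re(\lambda^2)=(\re\lambda)^2+O(1)$,
we obtain (1.10).

Finally, put $\overline Af=\overline{A\overline f}$. Complex conjugation turns the problem for
$(A,\lambda)$ into the one for $(-\overline A,-\overline\lambda)$. Since
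$U(x',-\xi';s)=\overline{U(x',\xi';s)}$, the function $a$ becomes $-a(x',-\xi')$. This proves the
last assertion of the theorem.
\eproof

{\it Proof of Corollary 1.2.} The first claim is part of Theorem 1.1. That theorem also gives a pole
$\lambda_1$ with $\re\lambda_1<0$ and $\im\lambda_1<-\gamma$. Choose $f_2\in C_0^\infty(\Omega)$ such
that $R(\lambda)f_2$ is singular at $\lambda_1$. Suppose that $u$ satisfies the stated bound.
Duhamel's formula for $(1-\chi)u$ then gives $\|u(t)\|_{H^1(\Omega)}=O(t^2e^{\gamma t})$. Hence
$\int_0^\infty e^{-i\lambda t}u\,dt$ is holomorphic in $\im\lambda<-\gamma$ with values in
$H^1(\Omega)$. It equals $-R(\lambda)f_2$, a contradiction.
\eproof

\section{Proof of Theorem 1.3}

By complex conjugation, which replaces $A$ by $\overline A$, we may suppose $\re\lambda\ge0$. Put
$h=(\re\lambda)^{-1}$ and fix $L$. We claim that there is $C_1>0$ such that, for
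$|\im\lambda|\le C_1$ and small $h$, every outgoing $u$ with $Bu=i\lambda Au$ and with
$F=(P-\zeta)u$ supported in $\overline\Omega_L$ satisfies
$$\|u\|_{1,L+1}\le Ch^{-1}\|F\|.\eqno{(3.1)}$$
Otherwise there is an admissible sequence with $\gamma=0$, $\|u\|_{1,L+1}=1$ and $g=izAu$, where
$z=h\lambda=1+o(h)$. We check the hypotheses of Proposition 2.1.

Take for $Q$ a radial non-increasing cutoff equal to $1$ near $\{|x|\le L_1\}$. By (2.3) and (2.5),
$\lim I_Q(u)\ge0$. By (2.6), $I_Q(u)=-\langle Au,u\rangle+o(1)$. Since $A\ge0$, it follows that
$$\langle Au,u\rangle\to0,\qquad\|g\|_\Gamma\to0,\qquad\|u\|_{L^2(\Gamma_0)}\to0.\eqno{(3.2)}$$
This gives (c). Next let $q\in C_0^\infty(T^*\Gamma\setminus0)$ and $N>\sup|q|^2$. Put $Q'=\Op(q)$
and $Q''=\Op((N-|q|^2)^{1/2})$. Both symbols are scalar, and are constant near the zero section.
Hence $Q'^*AQ'+Q''^*AQ''=NA+O(h)$. By (2.1), (3.2) and the positivity of $A$,
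$$\langle AQ'u,Q'u\rangle=O(1),\qquad
|\langle g,Q'u\rangle|\le C\langle Au,u\rangle^{1/2}\langle AQ'u,Q'u\rangle^{1/2}\to0.\eqno{(3.3)}$$
This gives (b).

It remains to prove (a). By (3.2), $\|(\cP_0-\zeta)u\|_{-1}\to0$. So by Lemma 2.2 it suffices to show
that $f=J^*u\to0$. The adjoint of (2.8) gives $(\Lambda-1)f\to0$, so the measure $m$ of $f$ is
supported on $\Sigma$. Moreover $J^*(u-Jf)\to0$ and $\|(\cP_0-\zeta)(u-Jf)\|_{-1}\to0$. Lemma 2.2,
with $\phi=1$ near $\supp\psi$, yields
$$\|X(u-Jf)\|_1\to0.\eqno{(3.4)}$$
Let $q$ be real and supported near $\Sigma$. Let $Q$ be a self-adjoint tangential operator with
symbol $\chi_3(y)q$, where $\chi_3=1$ near $0$ and $\chi_2=1$ near $\supp\chi_3$. By (2.6) and (3.3),
$I_Q(u)\to0$. By (2.4) and (3.4), $I_Q(Jf)\to0$ as well. Let $b_0$ be the principal symbol of
$J^*S_0\psi(\Lambda)$; it is real on $\Sigma$ by (2.10) with $A=0$. Since $J^*QJ$ is self-adjoint
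with principal symbol $q$, and $QJ=J\Op(q)+O(h)$, formula (2.8) gives
$$I_Q(Jf)=h^{-1}\im\langle\Lambda f,J^*QJf\rangle+\int q\,\im b_0\,dm+o(1)
\to\frac12\int H_pq\,dm.$$
Thus $m$ is invariant under $\Phi$. Now take $q=1$ on $\Sigma$. By (3.4),
$h^{1/2}\Op(q)u|_\Gamma=\Op(qU(\cdot;0))f+o(1)$. Hence (3.3) gives
$$2\int a\,dm=\lim h\langle A\Op(q)u,\Op(q)u\rangle=0.$$
By invariance, $\int a\,dm\ge a_-m(\Sigma)$. So $m=0$ and $f\to0$. Proposition 2.1 now gives
$\|u\|_{1,L+1}\to0$. This contradiction proves (3.1).

The constant $C_1$ can be taken independent of $L$. Indeed, let $v$ be supported in a larger ball,
and let $\chi_1=1$ near ${\cal O}$ be supported in the original one. Then
$\widetilde R(\lambda)v-(1-\chi_1)R_0(\lambda)v$ solves the problem with right-hand side
$\chi_1v+[\Delta_e,\chi_1]R_0(\lambda)v=O(\|v\|)$, and we use (3.1) and (2.2).

This proves the theorem for $|\re\lambda|\gg1$, and it remains to exclude real poles. A pole gives a
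non-zero outgoing solution $u$ of the homogeneous problem. Let $\lambda\ne0$ be real. In the
imaginary part of Green's formula, the flux at infinity and the term $\lambda\langle Au,u\rangle$
have the same sign, so both vanish. By Rellich's lemma $u=0$ for large $|x|$, and then $u=0$ by
analyticity. If $\lambda=0$, then $Bu=0$, $u=O(|x|^{-1})$ and $\nabla u=O(|x|^{-2})$. So
$\cE(u,u)=0$ and $u$ is a rigid motion, which must vanish. Decreasing $C_1$ completes the proof.
\eproof

{\it Proof of Corollary 1.4.} The problem (1.11) generates a semi-group on $H^1\times L^2$, with
non-increasing energy and finite speed of propagation. Let $\theta(t)$ be smooth, equal to $0$ near
$t\le0$ and to $1$ for $t\ge1$. Put $w=\theta u$, $v_1=2\theta'\partial_tu+\theta''u$ and
$v_2=\theta'u$. The functions $v_j$ are supported in a fixed compact set of space-time. For
$\im\lambda<0$, the Fourier transform $\widehat w$ in $t$ is the outgoing solution of
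$$(\Delta_e+\lambda^2)\widehat w=-\widehat v_1,\qquad(B-i\lambda A)\widehat w=-A\widehat v_2.$$
The coercive problem used at the beginning of the proof of Proposition 2.3, now with the boundary
term $i\lambda A$, reduces compactly supported functionals on $H^1$ to $L^2$ data. Thus (3.1) holds
with $\|F\|_{-1}$, and no new poles appear. (For bounded $\lambda$ one takes $h=1$ and adds a large
constant to the form.) So $\widehat w$ continues holomorphically to $\im\lambda\le C_1$. By (2.1), for
$|\im\lambda|\le C_1$ and every $L'$,
$$\|\widehat w\|_{H^1(\Omega_{L'})}+|\lambda|\,\|\widehat w\|_{L^2(\Omega_{L'})}
\le C\big(\|\widehat v_1\|+\|\widehat v_2\|_{H^1}+|\lambda|\,\|\widehat v_2\|\big).$$
The right-hand side is square integrable on horizontal lines, uniformly in the strip. By the
Paley--Wiener theorem,
$$\int_1^\infty e^{2C_1t}\big(\|u\|^2_{H^1(\Omega_{L'})}+\|\partial_tu\|^2_{L^2(\Omega_{L'})}\big)dt
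\le C\big(\|f_1\|^2_{H^1}+\|f_2\|^2\big).$$
The energy in $\Omega_L$ at time $t$ is at most the energy in a fixed larger $\Omega_{L'}$ at any
time in $[t-1,t]$. Also, $\|u(t)\|^2_{L^2(\Omega_L)}$ is bounded by the integral over $[t-1,t]$ of
$C(\|u\|^2_{L^2(\Omega_L)}+\|\partial_tu\|^2_{L^2(\Omega_L)})$. With Korn's inequality this gives
(1.14), with $\alpha=C_1$.
\eproof

\section{Proof of Proposition 2.1}

For a bounded sequence $w$ in $L^2$ of the collar, let $m_w$ be its tangential measure, a measure in
the variables $(y,x',\xi')$. In this section $k=k(y,x',\xi')$ denotes the length of
$\xi_\tau=\xi-\eta\nu$, and $y''$ is the Hessian of $y$. At $y=0$ we have
$$k=|\xi'|,\qquad\partial_yk^2=-2y''(\xi',\xi').$$
We begin with a scalar lemma in which no boundary condition is imposed. Let $c>0$, and let $\sR(y)$
be a smooth family of self-adjoint differential operators on $\Gamma$ with semi-classical principal
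symbol $r=c^{-2}-k^2$.

\begin{lemma}
Let $w,\widetilde w$ be bounded in $L^2$ of the collar, tangentially microlocalized in a compact set,
and such that
$$h\partial_yw=\widetilde w+hf_1,\qquad h\partial_y\widetilde w=-\sR w+hf_2,\qquad
\|f_j\|_{L^2}=O(1).\eqno{(4.1)}$$
Then $E(y)=\|\widetilde w(y)\|_\Gamma^2+\langle\sR w(y),w(y)\rangle$ is $O(1)$ uniformly in $y$.
Suppose in addition that
$$\langle\Op(q)\widetilde w(0),\Op(q)w(0)\rangle=O(1)\quad\mbox{for all }q\in C_0^\infty(T^*\Gamma).
\eqno{(4.2)}$$
Then $m_{\widetilde w}$ and $rm_w$ vanish on $\{y=0\}$, the measure $m_w$ vanishes on
$\{y=0,\ \partial_yr>0\}$, and $\|w(0)\|_\Gamma+\|\widetilde w(0)\|_\Gamma=o(h^{-1/2})$.
\end{lemma}

{\it Proof.} The system (4.1) is preserved by tangential cutoffs. It gives
$$E'=\langle\sR'w,w\rangle+2\re\big(\langle f_2,\widetilde w\rangle+\langle\sR w,f_1\rangle\big),
\eqno{(4.3)}$$
$$h\partial_y\re\langle\widetilde w,w\rangle=\|\widetilde w\|_\Gamma^2-\langle\sR w,w\rangle
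+O_{L^1(dy)}(h).\eqno{(4.4)}$$
Thus $E$ and $E'$ are bounded in $L^1(dy)$, which proves the first claim. Apply (4.4) to tangential
cutoffs of $(w,\widetilde w)$ and integrate. By (4.2) we get $m_{\widetilde w}=rm_w$. Since
$\int_0^\epsilon E\,dy=O(\epsilon)$, these measures vanish on $\{y=0\}$. By (4.1),
$$h\|w(0)\|_\Gamma^2+h\|\widetilde w(0)\|_\Gamma^2\le C\|\widetilde w\|_{L^2(y<\epsilon)}+O_\epsilon(h),$$
which proves the last claim.

It remains to treat the set $\{y=0,\ r=0,\ \partial_yr>0\}$. After a cutoff we may suppose that $w$
and $\widetilde w$ are microlocalized where $\partial_yr\ge2c_0>0$. Take
$\kappa\in C_0^\infty((-2,2))$ with $0\le\kappa\le1$ and $\kappa=1$ on $[-1,1]$. Put
$$(v,\widetilde v)=\Op\big(\kappa(r|_{y=0}/\epsilon)\big)(w,\widetilde w).$$
This pair satisfies (4.1) with new $f_j$. The Poisson bracket of $r$ with $\kappa(r|_{y=0}/\epsilon)$
is $O(y/\epsilon)$. Hence $\limsup_{h\to0}\|f_j\|_{L^2(y<2\epsilon)}\le C$, with $C$ independent of
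$\epsilon$. Moreover $|r|\le C\epsilon$ on the support of the cutoff when $y\le2\epsilon$. Since
$m_{\widetilde w}=rm_w$, it follows that
$$\limsup_{h\to0}\int_0^{2\epsilon}\big(\|\widetilde v\|_\Gamma^2+\|\sR v\|_\Gamma^2\big)dy\le C\epsilon,$$
$$\limsup_{h\to0}\frac1\epsilon\int_\epsilon^{2\epsilon}\|\widetilde v\|_\Gamma^2\,dy
\le Cm_w(\{\epsilon\le y\le2\epsilon\}).\eqno{(4.5)}$$

Let $\varphi_0(s)$ be smooth and non-decreasing, equal to $s$ on $[0,1]$ and constant for $s\ge2$. Fix
$N$ so large that $N^{-3}|\varphi_0'''|\le c_0\varphi_0$. Put $\ell=Nh^{2/3}$ and
$\varphi(y)=\varphi_0(y/\ell)\kappa(y/\epsilon)$. With $E$ now formed from $(v,\widetilde v)$, define
$$\Psi=\varphi E+h\varphi'\re\langle\widetilde v,v\rangle-\tfrac12h^2\varphi''\|v\|_\Gamma^2.$$
By (4.2), $\Psi(0)=O(h^{1/3})$. By (4.1), (4.3) and (4.4),
\begin{align*}
\Psi'={}&2\varphi'\|\widetilde v\|_\Gamma^2+\varphi\langle\sR'v,v\rangle
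-\tfrac12h^2\varphi'''\|v\|_\Gamma^2\\
&+2\varphi\,\re\big(\langle f_2,\widetilde v\rangle+\langle\sR v,f_1\rangle\big)+O_{L^1(dy)}(h^{1/3}).
\end{align*}
By G\aa rding's inequality and the choice of $N$, the second and third terms together are at least
$\frac12c_0\varphi\|v\|_\Gamma^2$, up to an error which is $o(1)$ in $L^1(dy)$. The function
$\varphi'$ is non-negative on $[0,\epsilon]$ and is $O(1/\epsilon)$ on $[\epsilon,2\epsilon]$.
Integrating and using (4.5), we get
$$\limsup_{h\to0}\Big(\frac1\ell\int_0^\ell\|\widetilde v\|_\Gamma^2\,dy
+\int_{\ell/2}^\epsilon\|v\|_\Gamma^2\,dy\Big)\le\omega(\epsilon),$$
where $\omega(\epsilon)=C\epsilon^{1/2}+Cm_w(\{\epsilon\le y\le2\epsilon\})$ tends to $0$ with
$\epsilon$. Since $\ell^2h^{-2}=N^3/\ell$, Poincar\'e's inequality gives
$$\int_0^\ell\|v\|_\Gamma^2\,dy\le C\int_{\ell/2}^\ell\|v\|_\Gamma^2\,dy
+\frac{CN^3}{\ell}\int_0^\ell\|\widetilde v\|_\Gamma^2\,dy+o(1).$$
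Hence $m_w(\{y=0,\ r=0\})\le C\omega(\epsilon)$, and we let $\epsilon\to0$.
\eproof

\begin{lemma}
Let $u$ be admissible and satisfy (a) and (b). Then
$\|u\|_\Gamma+\|h\nabla u\|_\Gamma=o(h^{-1/2})$. The measure $m_{h\partial_yu}$ vanishes on
$\{y=0\}$, and $m_u$ vanishes on $\{y=0,\ y''(\xi',\xi')>0\}$. Moreover
$\|\Op(q)u\|_\Gamma=O(1)$ for $q\in C_0^\infty(\{|\xi'|<c_p^{-1}\})$.
\end{lemma}

{\it Proof.} Since $u$ is bounded in $H^2_h$, the traces of $h^{1/2}u$ and $h^{3/2}\nabla u$ are
bounded in $H^{1/2}_h(\Gamma)$. So it suffices to prove the lemma for $\Op(q)u$, with $q$ in a
partition of unity of a compact subset of $T^*\Gamma$. In $\{|\xi'|>c_s^{-1}\}$ the claims follow from
(a) and the $H^2_h$ bound.

Let $\supp q\subset\{|\xi'|<c_p^{-1}\}$ and $v=\Op(q)u$. Write
$P={\cal A}(hD_y)^2+{\cal B}hD_y+{\cal C}+O(h)$, with ${\cal A},{\cal B},{\cal C}$ tangential and
self-adjoint. Here ${\cal A}>0$, and the symbol of ${\cal C}$ is $P(\xi_\tau)\le c_p^2k^2$. The function
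$$\langle{\cal A}hD_yv,hD_yv\rangle+\langle(1-{\cal C})v,v\rangle$$
and its derivative in $y$ are bounded in $L^1(dy)$, because the contribution of ${\cal B}$ to the
derivative is purely imaginary. By G\aa rding's inequality,
$\|v(y)\|_\Gamma+\|h\partial_yv(y)\|_\Gamma=O(1)$ for small $y$. This proves all the claims in this
region.

Now let $\supp q$ avoid the zero section, and put $e_1=\xi_\tau/k$, $e_2=\nu\times e_1$, $e_3=\nu$.
Define $u_j=\Op(qe_j)\cdot u$ and $g_j=\Op(qe_j)\cdot g$. We denote functions of $k$ and their
tangential quantizations near $\supp q$ by the same letters. Set
$$w_1=c_p^2(iku_1+h\partial_yu_3),\qquad w_2=c_s^2(h\partial_yu_1-iku_3),\qquad w_3=u_2,$$
$$\widetilde w_1=ikw_2-u_3,\qquad\widetilde w_2=-ikw_1-u_1,\qquad\widetilde w_3=h\partial_yu_2.$$
Modulo $O(h)$ in $L^2$, the equation $(P-1)u=O(h)$ reads
$$-u_1=ikw_1+h\partial_yw_2,\qquad-u_3=h\partial_yw_1-ikw_2,\qquad-u_2=c_s^2(h^2\partial_y^2-k^2)u_2.$$
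It follows that each pair $(w_j,\widetilde w_j)$ satisfies (4.1), with $c=c_p$ for $j=1$ and $c=c_s$ for
$j=2,3$. Put $n=1-2c_s^2k^2$. On $\Gamma$ we have, modulo $O(h^{1/2})$ in $L^2(\Gamma)$,
$$g_1=nw_2-2ic_s^2k\widetilde w_1,\qquad g_2=c_s^2\widetilde w_3,\qquad
g_3=nw_1+2ic_s^2k\widetilde w_2.\eqno{(4.6)}$$
We claim that $\langle\widetilde w_j,w_j\rangle=O(1)$ on $\Gamma$ for $j=1,2,3$. In the next two
paragraphs all norms are taken on $\Gamma$. All traces are $O(h^{-1/2})$, so that commutators and the
errors in G\aa rding's inequality contribute $O(1)$ to scalar products. By (b), $g_j=o(1)$.

Suppose first that $\supp q\subset\{0<|\xi'|<c_s^{-1}\}$. The bound on $E(0)$ in Lemma 4.1 shows that
$w_2,\widetilde w_2,w_3,\widetilde w_3$ are $O(1)$. By (4.6), so are $\widetilde w_1$ and $nw_1$. Hence
$u_2,u_3=O(1)$ and $u_1=-ikw_1+O(1)$. By (b) and (4.6),
\begin{align*}
O(1)=\sum_j\langle k^{-1}g_j,k^{-1}u_j\rangle
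&=\langle k^{-1}nw_2-2ic_s^2\widetilde w_1,-iw_1\rangle+O(1)\\
&=2c_s^2\langle\widetilde w_1,w_1\rangle+O(1).
\end{align*}
In the last step we moved $n$ onto $w_1$. The claim follows in this case.

Suppose next that $\supp q\subset\{||\xi'|-c_s^{-1}|<\epsilon\}$, where $n$ is close to $-1$. The bounds
on $E(0)$ give
$$\|\widetilde w_1\|\le C\|w_1\|+O(1),\qquad\|\widetilde w_2\|\le C\epsilon^{1/2}\|w_2\|+O(1),$$
while (4.6) gives
$$\|w_2\|\le C\|\widetilde w_1\|+O(1),\qquad\|w_1\|\le C\|\widetilde w_2\|+O(1).$$
The constants $C$ do not depend on $\epsilon$. So for small $\epsilon$ these four norms are $O(1)$, and
$u_1,u_3=O(1)$. By (b),
$O(1)=\sum\langle g_j,u_j\rangle=c_s^2\langle\widetilde w_3,w_3\rangle+O(1)$. This proves the claim.

The claim also holds with $q$ replaced by $q'q$, for any $q'$, so (4.2) holds for each pair. Modulo
$O(h)$, each $u_j$ is a tangential combination of the $w_l$ and $\widetilde w_l$. Each $h\partial_yu_j$
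is such a combination of the $\widetilde w_l$ and $\sR_lw_l$, where $\sR_l$ is the operator associated
with the $l$-th pair. Since $\partial_yr=2y''(\xi',\xi')$ at $y=0$, Lemma 4.1 completes the proof.
\eproof

We can now derive the transport equation for $\mu$. Let $\underline u$ be the extension of $u$ by zero.
The extensions of $u$ and $h\nabla u$ are bounded in $H^{1/4}_{h,loc}(\R^3)$, so no mass escapes to
$|\xi|=\infty$. By the jump formula and Lemma 4.2, both $h\nabla\underline u-\underline{h\nabla u}$ and
$(P-1)\underline u$ tend to $0$ in $H^{-2}_{h,loc}(\R^3)$. Hence $(P(\xi)-1)\boldsymbol\mu=0$ everywhere,
and (2.5) holds for tangential $Q$ as well. Moreover, $m_u$ and $m_{h\partial_yu}$ are the push-forwards
of $\mu$ and $\eta^2\mu$. By Lemma 4.2, $\mu$ is carried by the set
$${\cal Z}=\supp\mu\cap\Big(\{x\in\Omega\}\cup\{x\in\Gamma,\ \eta=0,\ y''(\xi,\xi)\le0\}\Big),$$
on which $|\xi|\in\{c_p^{-1},c_s^{-1}\}$.

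We have $\langle g,\Op(q)u\rangle\to0$ for every $q\in C_0^\infty(T^*\Gamma)$. Near the zero section this
follows from $g\to0$ and the last claim of Lemma 4.2. Elsewhere it follows from (b) and
$\|u\|_\Gamma=o(h^{-1/2})$. So (2.5) and (2.6) give
$$\int Hq\,d\mu=2\gamma\int q\,d\mu\eqno{(4.7)}$$
for tangential symbols and for symbols supported over $\Omega$. If $q$ vanishes for $y=0$, apply (4.7) to
$(1-\kappa(y/\epsilon))q$ and let $\epsilon\to0$. Since $Hq=0$ on ${\cal Z}\cap\{y=0\}$, dominated
convergence gives (4.7) for $q$. Thus (4.7) holds for every smooth $q$, compactly supported in $x$, whose
restriction to $\{y=0,\ |\xi|\le2/c_s\}$ is independent of $\eta$.

We use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. Let $V$ be a bounded
Borel vector field on $\R^d$. Let $m_t$, $0\le t\le T$, be a weakly continuous family of finite positive
measures of constant mass, with $\partial_tm_t+{\rm div}(Vm_t)=0$. Then there is a finite positive measure
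${\bf P}$ on the set of Lipschitz curves $\Upsilon$ satisfying $\dot\Upsilon=V(\Upsilon)$ a.e., whose
marginal at each time $t$ is $m_t$.

Let $\vartheta(y)$ be supported in the collar, with $\vartheta(0)=1$ and $0\le\vartheta<1$ for $y>0$. Put
$\pi(x,\xi)=(x,\xi-\vartheta(y)\eta\nu)$. This map is a diffeomorphism over $\Omega$, is independent of
$\eta$ over $\Gamma$, and is injective on ${\cal Z}$. Define $V\circ\pi=H\pi$ on ${\cal Z}$, and $V=0$
outside $\pi({\cal Z})$. Let $T$ correspond to $L_1$ in the non-trapping condition or in (1.12). Take
$0\le\Theta\in C_0^\infty(\R)$ equal to $1$ on $\{|s|\le T+2L_1/c_s\}$, and set
$$\mu_t=e^{2\gamma t}\,\Theta(x\cdot\xi-t)\,\mu,\qquad0\le t\le T.$$
By (2.3), these measures are supported in a fixed compact set. Since $H(x\cdot\xi)=1$, (4.7) shows that
$m_t=\pi_*\mu_t$ solves the continuity equation for $V$. Let ${\bf P}$ be the corresponding measure. By
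Fubini's theorem, ${\bf P}$-almost every curve is, for a.e.\ $t$, the image under $\pi$ of a point
$(x(t),\xi(t))\in{\cal Z}$.

We check that such a curve is a ray. Clearly $\dot x=\xi/|\xi|^2$, and $\xi$ is locally constant on
$\{t:x(t)\in\Omega\}$. In the collar put $\varkappa=H\eta=|\xi|^{-2}y''(\xi,\xi)$. The vector $\xi_\tau$ is
a smooth function of $\pi(x,\xi)$. So it is Lipschitz in $t$, with
$\dot\xi_\tau=-\varkappa\nu-\eta\dot\nu$. Hence, in the sense of distributions,
$$d\xi=\nu\,d\beta,\qquad d\beta:=d\eta-\varkappa\,dt.$$
On each component $I$ of $\{t:y(t)>0\}$ we have $\dot\eta=\varkappa$. At an end of $I$ where $y=0$, the
limit of $\eta$ is $\ge0$ if it is the left end and $\le0$ if it is the right end. Therefore
$d(1_I\eta)\ge1_I\varkappa\,dt$. Since $\eta=0$ a.e.\ on $\{y=0\}$, summing over $I$ gives
$d\eta\ge1_{\{y>0\}}\varkappa\,dt$. By the definition of ${\cal Z}$,
$d\beta\ge-1_{\{y=0\}}\varkappa\,dt\ge0$. So $\beta$ is a positive measure carried by $\{y=0\}$, and (1.5)
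holds.

By (2.3), almost every such ray starting in $\overline\Omega_{L_1}$ stays there. If ${\cal O}$ is
non-trapping, no such ray exists. Hence $\mu(\{|x|\le L_1\})=0$, so $u\to0$ in $L^2(\Omega_{L+1})$, and the
$H^2_h$ bound gives $\|u\|_{1,L+1}\to0$.

In the second case of (c), the same conclusion follows from (1.12) once we show that almost every ray has
$\beta(\{t:x(t)\in\Gamma_0\})=0$. Let $\chi_4(x)\ge0$ be supported in a thin collar, with
$\supp\chi_4\cap\Gamma\subset\Gamma_0$. Put $v=\phi(\Lambda)u$, where $\phi\in C_0^\infty(\R)$ equals $1$
near $[0,2]$. In this collar $v$ has the same measure as $u$. Also $(P-1)v=o(h)$ there. Indeed,
$[P,\phi(\Lambda)]$ is microlocalized in $\{|\xi'|>c_s^{-1}\}$, where $u\to0$ in $H^2_h$ by (a) and the
equation.

By pseudo-locality, $v$ and its semi-classical tangential derivatives tend to $0$ in $L^2_{loc}(\Gamma_0)$.
Since $hBv=\phi(\Lambda)g+O(h^{1/2})\to0$, the same is true of $h\nabla v$. Now integrate by parts in
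$$\re\big((P-1)v,\chi_4\partial_yv\big)=o(1).$$
The boundary terms are quadratic in $(v,h\nabla v)$ on $\supp\chi_4\cap\Gamma$, so they tend to $0$. The term
$$-\frac12\int_\Omega{\rm div}(\chi_4\nu)\big(h^2\sigma(v):\nabla\overline v-|v|^2\big)$$
tends to $0$ because $(P(\xi)-1)\boldsymbol\mu=0$. The remaining term comes from
$[\partial_l,\chi_4\partial_y]$, and tends to $\int H(\chi_4\eta)\,d\mu$ as in (2.5). So this integral
vanishes.

Along a ray we have $d(\chi_4\eta)=H(\chi_4\eta)\,dt+\chi_4\,d\beta$. Since $\gamma=0$, we have $\mu_t=\mu$
over $\supp\chi_4$. Therefore, for $0\le\theta\in C_0^\infty(0,T)$,
$$\iint\theta\chi_4\,d\beta\,d{\bf P}=-\int\theta'dt\int\chi_4\eta\,d\mu
-\int\theta\,dt\int H(\chi_4\eta)\,d\mu=0.$$
Using countably many $\theta$ and $\chi_4$, we conclude that $\beta(\{t:x(t)\in\Gamma_0\})=0$ for almost
every ray. This completes the proof.
\eproof

\begin{thebibliography}{99}
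\bibitem{KV} M. Khenissi and G. Vodev, On the stabilization of the elasticity system by the boundary,
{\it Asymptot. Anal.} 58 (2008), 1--16. Statements are quoted from arXiv:0706.2939.
\end{thebibliography}

\end{document}
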